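\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title{Leading Constants for Subgraph Counts in Sparse Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many copies of a fixed graph $H$ can an $n$-vertex graph in a sparse class contain? Huynh and Wood (for forests) and Liu (in general) answered this question up to a constant factor. We answer it asymptotically. For every proper minor-closed class, the maximum is either bounded or equal to $\lambda n^k+O(n^{k-1/3})$, where $k$ is a positive integer and $\lambda>0$ is given by a variational formula. For minor-closed classes of bounded treewidth, and for $d$-degenerate graphs, the error is $O(n^{k-1/2})$, which is best possible. A leading constant also exists for every hereditary class with strongly sublinear separators. It need not exist for a class closed under topological minors, even one of bounded degree.
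\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Stone Theorem gives the leading constant for the number of edges in a dense graph with an excluded subgraph. This paper is about leading constants for subgraph counts in sparse graphs\footnote{Graphs are finite and simple. A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{monotone} if it is closed under subgraphs. It \emph{excludes a minor} if some graph is a minor of none of its members. Unless stated otherwise, implicit constants depend only on $H$ and the class.}. Let $C(H,G)$ be the number of subgraphs of $G$ isomorphic to $H$, called \emph{copies} of $H$. Let $C(H,\GG,n)$ be the maximum of $C(H,G)$ over the $n$-vertex graphs $G$ in a class $\GG$.

Let $\alpha_d(H)$ be the maximum size of a stable set in $H$ whose vertices have degree at most $d$. Huynh and Wood~\cite{HW} proved that $C(T,\GG,n)\in\Theta(n^{\alpha_d(T)})$ for every forest $T$ in two cases: when $\GG$ is the class $\DD_d$ of $d$-degenerate graphs, and when $\GG$ is a minor-closed class that contains all graphs of treewidth at most $d$ and omits some $K_{d+1,t}$. Liu~\cite{Liu} then found the order of magnitude for every graph $H$, both in $\DD_d$ and in every hereditary class with bounded expansion. These results leave open whether the suitably normalised count converges. We prove that it does for $\DD_d$ and for all proper minor-closed classes, and we identify the limit and bound the rate of convergence.

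Following Liu, for a graph $J$, a set $R\subseteq V(J)$ and $t\in\NN$, let $J\wedge_tR$ be obtained from $t$ disjoint copies of $J$ by identifying the $t$ copies of each vertex in $R$. Let $k=k(H,\GG)$ be the maximum number of components of $H-R$, over all $R\subseteq V(H)$ such that for every $t$ some graph in $\GG$ contains $H\wedge_tR$. We assume throughout that $k$ is defined and $k\geq1$. For the classes considered here, this only excludes the case that $C(H,\GG,n)$ is bounded.

A \emph{template} for $\GG$ is a pair $(J,R)$ with $R\subsetneq V(J)$ such that $J\wedge_tR\in\GG$ for every $t$. Let $C^*(J,R)$ be the number of copies $H'$ of $H$ in $J$ for which $H'-R$ has exactly $k$ components. Define
$$\lambda=\lambda(H,\GG):=\sup\left\{\frac{C^*(J,R)}{|V(J)\setminus R|^k}: (J,R)\text{ is a template for }\GG\right\}.$$

Our first result concerns degenerate graphs.

\begin{thm}\label{Degenerate}
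Fix $d\in\NN$ and a $d$-degenerate graph $H$. Then $k=\alpha_d(H)$, $0<\lambda<\infty$, and
$$C(H,\DD_d,n)=\lambda n^k+O(n^{k-1/2}).$$
\end{thm}

Our main result covers every proper minor-closed class.

\begin{thm}\label{MinorClosed}
Fix a proper minor-closed class $\GG$ and a graph $H$. Then $0<\lambda<\infty$ and
$$C(H,\GG,n)=\lambda n^k+O(n^{k-1/3}).$$
If $\GG$ has bounded treewidth, then the error term is $O(n^{k-1/2})$.
\end{thm}

In the setting of Huynh and Wood, these theorems replace $\Theta(n^{\alpha_d(T)})$ by $(\lambda+o(1))n^{\alpha_d(T)}$. The exponent $\frac12$ is best possible in both theorems. Theorem~\ref{MinorClosed} is a special case of Theorem~\ref{General}, which applies, for example, to planar graphs with finitely many forbidden subgraphs. In that generality the exponent $\frac13$ is also best possible. We do not know whether it is best possible for minor-closed classes.

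Convergence alone needs less. For $\beta\in(0,1]$, a class has \emph{$O(n^{1-\beta})$ separators} if each of its $n$-vertex graphs has a set of $O(n^{1-\beta})$ vertices whose deletion leaves components with at most $\frac23n$ vertices.

\begin{thm}\label{Separators}
Fix a hereditary class $\GG$ with $O(n^{1-\beta})$ separators and a graph $H$. Then $C(H,\GG,n)/n^k$ converges to some $c\in(0,\infty)$, and
$$C(H,\GG,n)\geq cn^k-O(n^{k-\beta/(1+\beta)}).$$
\end{thm}

It is natural to ask for convergence in the whole range of Liu's theorem. Proposition~\ref{NoLimit} shows that this fails, already for a bounded-degree class closed under topological minors.

Theorem~\ref{Separators} is proved in Section~\ref{Lower}, and Theorem~\ref{Degenerate} in Section~\ref{Upper}, which also contains the main step towards Theorem~\ref{MinorClosed}. Sections~\ref{Minor} and~\ref{Beyond} give applications and the extremal examples.

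\subsection{Related Results}

Earlier work on leading constants treats particular graphs $H$. For $H=K_2$, Kapadia and Norin~\cite{KN} proved that $C(K_2,\GG,n)$ is a linear function with rational slope plus an eventually periodic function, for every proper minor-closed class $\GG$. For edges this is stronger than Theorem~\ref{MinorClosed}.

In planar graphs, exact results go back to Hakimi and Schmeichel~\cite{HS} and Alon and Caro~\cite{AC}. Cox and Martin~\cite{CM} reduced the planar problem for even cycles, paths of odd order and certain blow-ups to optimisation problems over weighted graphs. Our formula for $\lambda$ is a reduction of this kind for all $H$ and all proper minor-closed classes. The constants have since been evaluated for even cycles by Lv et al.~\cite{Lv}, and for paths of odd order and odd cycles by Liu and Wu~\cite{LW1,LW2}. We do not evaluate $\lambda$ in closed form in general. For general $H$, the study of the exponent by duplicating parts of $H$ goes back to Eppstein~\cite{Eppstein}; see \cite{HJW} for surfaces.

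Finally, Kuang, Sun, Wang and Zeng~\cite{KSWZ} recently proved Alon's conjecture that a leading constant exists when the only restriction on the host graph is its number of edges. They too express the constant as a supremum over finite templates. Their argument clones vertices, an operation that in general does not preserve membership of a minor-closed class.

\section{Lower Bound}\label{Lower}

From now on, $h:=|V(H)|$.

\begin{lem}\label{Easy}
If $\GG$ is hereditary, then $C(H,\GG,n)\geq\lfloor n/h\rfloor^k$. If $\GG$ is monotone, then $\liminf_n C(H,\GG,n)/n^k\geq\lambda>0$.
\end{lem}

\begin{proof}
Let $H'$ be counted by $C^*(J,R)$. Each component of $H'-R$ can be placed in any of the $t$ copies of $J-R$. So $J\wedge_tR$ has at least $t^kC^*(J,R)$ copies of $H$, and it has $|R|+t|V(J)\setminus R|$ vertices. Given $n$, choose $t$ maximal such that this is at most $n$. Take a graph in $\GG$ containing $J\wedge_{t+1}R$, and pass to an $n$-vertex induced subgraph containing $J\wedge_tR$. Applied to $J=H$ and the set $R$ defining $k$, this proves the first claim. Applied to all templates, it proves the second; here $\lambda>0$ because $(H,R)$ is a template.
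\end{proof}

The next lemma is a standard argument of Lipton and Tarjan~\cite{LT}.

\begin{lem}\label{Split}
Let $\GG$ be hereditary with $O(n^{1-\beta})$ separators, and let $\delta:=\beta/(1+\beta)$. Every $n$-vertex graph $G\in\GG$ has a set $X_0$ of $O(n^{1-\delta})$ vertices such that each component of $G-X_0$ has at most $n^{1-\delta}$ vertices.
\end{lem}

\begin{proof}
Let $K:=n^{1-\delta}$, and repeatedly delete a separator from any component with more than $K$ vertices. For each $i\geq0$, the components that we split with order in $((\frac32)^iK,(\frac32)^{i+1}K]$ are pairwise disjoint. So their separators have $O(n((\frac32)^iK)^{-\beta})$ vertices in total. The sum over $i$ is $O(nK^{-\beta})=O(K)$.
\end{proof}

A class has \emph{bounded expansion} if for each $r$ there is a constant $\rho$ with the following property: whenever a member of the class contains a subdivision of a graph $F$ in which each edge becomes a path on at most $r$ vertices, we have $|E(F)|\leq\rho|V(F)|$. See \cite{NO} for the equivalence with other definitions. Given a linear order $\prec$ of $V(G)$, a vertex $u$ is \emph{weakly $r$-reachable} from $v$ if there is a walk from $v$ to $u$ of length at most $r$ whose least vertex is $u$. We use two results from the literature.
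\begin{itemize}
\item If a class has bounded expansion, then for each $r$ there is a constant $w$ such that every member has an order in which at most $w$ vertices are weakly $r$-reachable from each vertex (Zhu~\cite{Zhu}).
\item A monotone class with $O(n^{1-\beta})$ separators has bounded expansion (Dvo\v{r}\'ak and Norin~\cite{DN}). By passing to the closure under subgraphs, the same holds for hereditary classes.
\end{itemize}
For a set-valued function $S$ on vertices, write $S(U):=\bigcup_{v\in U}S(v)$.

The following lemma says that each copy of $H$ is determined, up to a bounded number of choices, by $k$ of its vertices. It implies Liu's bound $C(H,\GG,n)\in O(n^k)$ for classes with bounded expansion, but we need the extra structure.

\begin{lem}\label{Generators}
Let $G\in\GG$ be ordered by $\prec$. Let $S(v)$ be the set of vertices weakly $h$-reachable from $v$, and suppose that $|S(v)|\leq w$ for all $v$. Then there is a digraph on $V(G)$ with out-degree $O_w(1)$, and a set $W_0$ of $O_w(1)$ vertices, with the following properties. Here $W(v)$ is the set of vertices reachable from $v$ by at most $h$ arcs, including $v$ itself.
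\begin{enumerate}
\item[(a)] For each arc $xu$, we have $u\in S(x)$ or $x\in S(u)$.
\item[(b)] Each copy $H'$ of $H$ has a set $U\subseteq V(H')$ of at most $k$ \emph{generators} such that $V(H')\subseteq W_0\cup W(U)$.
\item[(c)] Let $X_0\subseteq V(G)$ and $X:=W_0\cup W(S(X_0))$. Then $W(Q)\subseteq Q\cup X$ for the vertex set $Q$ of each component of $G-X_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of $k$, there is a constant $t$ such that no graph in $\GG$ contains $H\wedge_tR$ for any $R$ such that $H-R$ has more than $k$ components.

Let $F\subseteq V(H)$ induce a connected subgraph, and let $N$ be the set of vertices outside $F$ with a neighbour in $F$. A \emph{flap} is an injective homomorphism $\psi:H[F\cup N]\to G$ such that every vertex of $\psi(N)$ precedes every vertex of $\psi(F)$. Its \emph{kind} is the pair $(F,\psi|_N)$. Its \emph{root} is the least vertex of $\psi(F)$. Its \emph{anchor} is the greatest vertex of $\psi(N)$, if $N\neq\emptyset$. A kind is \emph{rich} if its flaps have more than $wht$ distinct roots, and \emph{poor} otherwise.

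Put an arc from $x$ to $u$ if $u\in S(x)$, or if some flap of a poor kind has anchor $x$ and root $u$. In the second case $x\in S(u)$, so (a) holds. A flap with anchor $x$ has $\psi(N)\subseteq S(x)$, as witnessed by paths through $\psi(F)$. So $O_w(1)$ kinds have anchor $x$, and the out-degree is $O_w(1)$. Let $Y$ be the set of roots of the flaps of poor kinds with $N=\emptyset$, and let $W_0:=W(Y)$. Then $|W_0|\in O_w(1)$.

To prove (b), identify $H$ with the copy $H'$. For $a\in V(H)$, let $F_a$ be the vertex set of the component containing $a$ in $H[\{a':a'\succeq a\}]$. The inclusion map on $F_a$ and its neighbours is a flap with root $a$. Call $a$ rich or poor according to the kind of this flap. Any two sets $F_a$ are either nested, or disjoint with no edge of $H$ between them. Let $U$ be the set of rich vertices $a$ for which $F_a$ is inclusion-minimal among those of rich vertices. Let $R:=V(H)\setminus\bigcup_{a\in U}F_a$. Then $H-R$ has exactly $|U|$ components.

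The root of a flap lies in $S(z)$ for each $z\in\psi(F)$. Hence for each rich kind and each set of at most $ht$ vertices, some flap of that kind has $\psi(F)$ disjoint from that set. Starting with $R$, we can therefore greedily choose $t$ disjoint copies of each $F_a$ with $a\in U$, and obtain $H\wedge_tR$ in $G$. Thus $|U|\leq k$.

If $a$ is rich, then $F_a$ contains a vertex of $U$, so $a\in S(U)$. If $a$ is poor, then either $a\in Y$, or there is an arc to $a$ from its anchor, which is an earlier vertex of $H$. Following anchors at most $h-1$ times, we reach a rich vertex or a vertex of $Y$. This proves (b).

For (c), consider a directed path of length at most $h$ that starts in $Q$ and ends outside $Q$. It has an arc $xu$ with $x\in Q$ and $u\notin Q$. By (a), there is a walk in $G$ of length at most $h$ between $x$ and $u$ whose least vertex is $x$ or $u$. This walk meets $X_0$. So $x$ or $u$ lies in $S(X_0)$, and the directed path ends in $X$.
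\end{proof}

Note that $X_0\subseteq S(X_0)\subseteq X$ and $W(X_0)\subseteq X$ and $|X|\in O_w(|X_0|+1)$. Also, each set is the set of generators of $O_w(1)$ copies.

\begin{proof}[Proof of Theorem~\ref{Separators}]
Let $g(n):=C(H,\GG,n)/n^k$ and $\delta:=\beta/(1+\beta)$. By Lemmas~\ref{Easy} and~\ref{Generators}, $g(n)\in\Theta(1)$.

Let $n$ be large and let $G$ be an extremal $n$-vertex graph. Take $X_0$ from Lemma~\ref{Split} and $X$ from Lemma~\ref{Generators}(c), so $|X|\in O(n^{1-\delta})$. The sets $Q\setminus X$, over the components $Q$ of $G-X_0$, partition $V(G)\setminus X$. A copy of $H$ can meet $Q\setminus X$ only if it has a generator in $Q$, so it meets at most $k$ of these sets. By averaging, one of these sets, of size $\Delta$ with $1\leq\Delta\leq n^{1-\delta}$, meets at most a fraction $k\Delta/(n-|X|)$ of the copies. Deleting it gives
$$g(n-\Delta)\geq g(n)\Big(1-\frac{k\Delta}{n-|X|}\Big)\Big(1+\frac{k\Delta}{n}\Big)
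\geq g(n)-O\Big(\sum_{j=n-\Delta+1}^{n}j^{-1-\delta}\Big).$$

Now let $N\geq n$. Starting at $N$, apply this inequality repeatedly, and stop when the next step would go below $n$. We reach $n'\geq n$ with $n'-n\leq(n')^{1-\delta}$ and $g(n')\geq g(N)-O(n^{-\delta})$. A random $n$-vertex induced subgraph of an $n'$-vertex graph retains each copy with probability at least $1-h(n'-n)/n'\geq1-hn^{-\delta}$. Hence $g(n)\geq g(N)-O(n^{-\delta})$ for all $N\geq n$. Thus $g(n)\geq\limsup_N g(N)-O(n^{-\delta})$, which proves both claims.
\end{proof}

\section{Upper Bound}\label{Upper}

The task here is to turn an arbitrary graph in $\GG$ into a template of nearly the same value. We need three tools.

An \emph{$\ell$-rooted graph} is a graph with a list of $\ell$ distinct vertices, its \emph{roots}. Let $Y$ and $J$ be $\ell$-rooted graphs, where the roots of $J$ form a stable set. Let $Y\oplus J$ be obtained from their disjoint union by identifying corresponding roots. Write $J\equiv J'$ if, for every $Y$, we have $Y\oplus J\in\GG$ exactly when $Y\oplus J'\in\GG$. The class $\GG$ has \emph{finite index} if $\equiv$ has finitely many equivalence classes for each $\ell$. Courcelle~\cite{Courcelle} proved that every class definable in monadic second-order logic, with quantification over sets of vertices and sets of edges, has finite index. Write $J^t$ for $t$ copies of $J$ glued along their roots, where $J^0$ consists of the roots alone. The first tool is the usual pumping argument.

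\begin{lem}\label{Pump}
Let $\GG$ be monotone, and suppose that $\equiv$ has at most $T$ classes of $\ell$-rooted graphs. If $J_1,\dots,J_T\equiv J$ and $Y\oplus J_1\oplus\dots\oplus J_T\in\GG$, then $Y\oplus J^t\in\GG$ for all $t$.
\end{lem}

\begin{proof}
Replacing each $J_i$ by $J$ in turn gives $Y\oplus J^T\in\GG$. We have $J^a\equiv J^b$ for some $0\leq a<b\leq T$. Hence $Y\oplus J^{T+j(b-a)}\in\GG$ for all $j\geq0$, and the claim follows by monotonicity.
\end{proof}

The second tool lets us treat a large connected set like a single vertex.

\begin{lem}\label{Apex}
Fix $p$. Let $G$ be $K_p$-minor-free, with a family of pairwise disjoint vertex sets $Q$ that induce connected subgraphs. Let $G^+$ be obtained by adding, for each $Q$, a vertex $q_Q$ with neighbourhood $Q$. The class of all such graphs $G^+$ has bounded expansion.
\end{lem}

\begin{proof}
There is a constant $\rho$ such that $K_p$-minor-free graphs have at most $\rho$ times as many edges as vertices \cite{Mader}. Suppose that $G^+$ contains a subdivision of $F$, where each edge $e$ becomes a path $P_e$ on at most $r$ vertices. Discard $e$ if, for some $Q$, the path $P_e$ contains $q_Q$ and has an end in $Q$. Two paths with a common end share no other vertex, so at most $|V(F)|$ edges are discarded.

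Select each $Q$ independently with probability $\frac12$. Let $G'$ be obtained from $G$ by contracting each selected $Q$ to one vertex, named $q_Q$. Retain a non-discarded edge $e$ if, among the sets $Q$ for which $P_e$ meets $Q\cup\{q_Q\}$, exactly those with $q_Q\in V(P_e)$ are selected. This has probability at least $2^{-r}$. For a retained edge $e$, the contraction turns $P_e$ into a walk in $G'$ with the same ends that uses only vertices of $P_e$. So the retained edges form a topological minor of $G'$, and there are at most $\rho|V(F)|$ of them. Taking expectations gives $|E(F)|\leq(1+2^r\rho)|V(F)|$.
\end{proof}

The third tool is a variant of the weight-shifting argument of Motzkin and Straus~\cite{MS}.

\begin{lem}\label{Shift}
Let $\Gamma$ be a graph. Let $\Phi$ be a homogeneous multilinear polynomial of degree $k$, with variables indexed by $V(\Gamma)$ and coefficients in $[0,b]$. Let $x$ be a non-negative vector with sum $m>0$. Then there is a non-negative vector $y$ with sum $m$, whose support is stable in $\Gamma$, such that
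$$\Phi(y)\geq\Phi(x)-b\,m^{k-2}\sum_{ij\in E(\Gamma)}x_ix_j.$$
\end{lem}

\begin{proof}
Let $\Psi(y):=\Phi(y)-bm^{k-2}\sum_{ij\in E(\Gamma)}y_iy_j$, and start with $y=x$. Suppose that $y_i,y_j>0$ for an edge $ij$. If $y_i$ increases by $s$ and $y_j$ decreases by $s$, then $\Psi$ changes by a polynomial in $s$ of degree at most $2$. Its coefficient of $s^2$ is $bm^{k-2}-\partial_i\partial_j\Phi(y)\geq0$. By convexity, we can make $y_i$ or $y_j$ zero without decreasing $\Psi$. Repeat until the support is stable. Then $\Phi(y)=\Psi(y)\geq\Psi(x)$.
\end{proof}

We now come to the main lemma. The plan is to attach to almost every component of $G-X_0$ a bounded set over which it can be duplicated, as certified by $T$ equivalent components. These certificates may overlap, but the graph of overlaps is sparse. Lemma~\ref{Shift} then moves all the weight onto components whose certificates are disjoint. Deleting an initial segment of a weak reachability set in order to separate balls is an idea from work on uniform quasi-wideness; see \cite{NPRRS}.

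\begin{lem}\label{Main}
Let $\GG$ be a monotone class of finite index that excludes a minor. Let $G\in\GG$ have $n$ vertices, and let $1\leq K\leq n$. Suppose that a set $X_0\subseteq V(G)$ and all components of $G-X_0$ each have at most $K$ vertices. Then
$$C(H,G)\leq\lambda n^k+O(Kn^{k-1}).$$
\end{lem}

\begin{proof}
Since $\GG$ has bounded expansion, Lemmas~\ref{Easy} and~\ref{Generators} give $\lambda<\infty$.

\smallskip\noindent\textbf{Step 1: Pieces and levels.}
Call the vertex sets of the components of $G-X_0$ \emph{pieces}. Form $G^+$ from the pieces as in Lemma~\ref{Apex}. Write $q$ and $q'$ for the vertices added for pieces $Q$ and $Q'$. Order $G^+$ so that, for each vertex $v$, the set $S^+(v)$ of vertices weakly $(h+1)^2$-reachable from $v$ in $G^+$ has size at most $w\in O(1)$. Apply Lemma~\ref{Generators} to $G$ with the restricted order, to obtain $W$, $W_0$ and $X$, where $|X|\in O(K)$. Fix a set of generators for each copy of $H$. Let $T\geq1$ bound the number of classes of $\equiv$ for each $\ell\leq w$.

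For a piece $Q$, let $G+q:=G^+[V(G)\cup\{q\}]$. Let $L_Q$ be the set of vertices of $G$ that are weakly $h$-reachable from $q$ in $G+q$, so $|L_Q|<w$. Define
$$A_Q:=L_Q\cup W(Q).$$
A path in $G+q$ from $q$ to a vertex of $G$ outside $Q$ meets $X_0$. Hence $L_Q\subseteq Q\cup S(X_0)$. With Lemma~\ref{Generators}(c), this gives
\begin{equation}\label{A}
Q\subseteq A_Q\subseteq Q\cup X.
\end{equation}

A \emph{level} for $Q$ is an integer $\ell$ with $0\leq\ell\leq|L_Q|$. It determines the following objects:
\begin{itemize}
\item $R_Q$ is the set of the first $\ell$ elements of $L_Q$;
\item $\mu_Q$ is the least element of $(L_Q\cup\{q\})\setminus R_Q$;
\item $B_Q$ is the set of vertices of $G$ at distance at most $h$ from $q$ in $(G+q)-R_Q$;
\item $D_Q:=A_Q\cap B_Q$;
\item $J_Q$ is $G[D_Q\cup R_Q]$ minus the edges within $R_Q$, rooted at $R_Q$ in increasing order.
\end{itemize}
The least vertex of a path of length at most $h$ from $q$ in $(G+q)-R_Q$ lies in $(L_Q\cup\{q\})\setminus R_Q$, so it does not precede $\mu_Q$. Going via $q$, we find that
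\begin{equation}\label{Walk}
\text{each $u\in B_Q$ has a walk to $\mu_Q$ of length at most $2h$ with least vertex $\mu_Q$.}
\end{equation}
In particular, $\mu_Q\in S^+(u)$.

\smallskip\noindent\textbf{Step 2: Overlaps are sparse.}
A set of pieces with assigned levels is \emph{$b$-spread} if each vertex of $G^+$ equals $\mu_Q$ for at most $b$ of them. Distinct pieces $Q$ and $Q'$ \emph{clash} if $B_Q\cap A_{Q'}\neq\emptyset$ or $B_{Q'}\cap A_Q\neq\emptyset$.

\smallskip\noindent\emph{Claim. In a $b$-spread set of pieces, each vertex lies in at most $bw$ of the sets $B_Q$, and the graph of clashes has an orientation with out-degree $O(b)$.}
\smallskip

The first part follows from \eqref{Walk}. For the second, define
$$M(Q'):=S^+(q')\cup S^+\big(W(S^+(q')\cap V(G))\big),$$
a set of size $O(1)$. Suppose that $u\in B_Q\cap A_{Q'}$. We show that $q'\in S^+(\mu_Q)$ or $\mu_Q\in M(Q')$.

If $u\in L_{Q'}$, then $u\in S^+(q')$ and $\mu_Q\in S^+(u)$, so $\mu_Q\in M(Q')$. Otherwise there is a directed path $P$ with at most $h$ arcs from some $v\in Q'$ to $u$. Form a walk in $G^+$ from $q'$ to $\mu_Q$ by taking the edge $q'v$, then the walks given by Lemma~\ref{Generators}(a) for the arcs of $P$, and then the walk in \eqref{Walk}. Its length is at most $1+h^2+2h$. Its least vertex $z$ is $q'$, $\mu_Q$, or a vertex of $P$. If $z=q'$, then $q'\in S^+(\mu_Q)$. Otherwise $z\in S^+(q')$, and either $\mu_Q=z$, or $u\in W(z)$. In both cases $\mu_Q\in M(Q')$.

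Direct the clash from $Q$ to $Q'$ if $q'\in S^+(\mu_Q)$, and from $Q'$ to $Q$ otherwise. Each piece gets at most $w$ out-neighbours of the first type and $O(b)$ of the second. This proves the claim.

\smallskip\noindent\textbf{Step 3: Grouping the pieces.}
We now put all but $O(1)$ pieces into disjoint \emph{groups} of size $T+1$. The members of a group will have the same set $R_Q$ and equivalent graphs $J_Q$, and no two of them will clash.

For $\ell=w,w-1,\dots,0$ in turn, let $\UU_\ell$ be the set of ungrouped pieces with $|L_Q|\geq\ell$, and give them level $\ell$. We maintain that $\UU_\ell$ is $O(1)$-spread, which holds initially since $\UU_w=\emptyset$. By the claim, the graph of clashes on $\UU_\ell$ has a proper colouring with $O(1)$ colours. Classify the pieces in $\UU_\ell$ by their colour, the set $R_Q$, and the equivalence class of $J_Q$. Divide each class into groups of size $T+1$, leaving at most $T$ pieces over. A grouped piece keeps its level from now on. For each set $R$, only $O(1)$ pieces with $R_Q=R$ are left over.

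Suppose that $\ell\geq1$, and consider $Q\in\UU_{\ell-1}$ at level $\ell-1$. If $|L_Q|=\ell-1$, then $\mu_Q=q$, and no other piece has this value. Otherwise $Q$ was left over at level $\ell$, and its new $\mu_Q$ is the greatest element $x$ of its old set $R_Q$. That set is contained in $S^+(x)$, as witnessed by walks via $q$. So for a given $x$ there are at most $2^w$ possible old sets, each with $O(1)$ leftover pieces. Hence $\UU_{\ell-1}$ is $O(1)$-spread. Since $w\in O(1)$, all these constants are bounded.

At level $0$ we have $R_Q=\emptyset$, so only $O(1)$ pieces remain ungrouped at the end. The set of all grouped pieces is $O(1)$-spread. By the claim, $O(1)$ groups have a member $Q$ with $B_Q\cap W_0\neq\emptyset$. Discard these groups, and call the pieces in the remaining groups \emph{good}.

Let $Q$ be good and let $Q'$ be another member of its group. By \eqref{A}, $R_Q\subseteq A_Q\cap A_{Q'}\subseteq X$. Therefore
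\begin{equation}\label{D}
Q\setminus X\subseteq D_Q\subseteq Q\cup(B_Q\cap X).
\end{equation}

\smallskip\noindent\textbf{Step 4: Shifting weight.}
Let $\II$ be the set of good pieces $Q$ with $Q\not\subseteq X$. Call a copy of $H$ \emph{typical} if it has exactly $k$ generators, and they lie outside $X$ and in distinct members of $\II$. Any other copy has fewer than $k$ generators, or a generator in $X$, or a generator in a piece that is not good, or two generators in one piece. There are $O(Kn^{k-1})$ such copies. So we may assume that $\II\neq\emptyset$.

For a $k$-subset $\sigma$ of $\II$, let $a_\sigma$ be the number of typical copies with a generator in each member of $\sigma$. Define
$$\Phi(y):=\sum_\sigma a_\sigma\prod_{Q\in\sigma}\frac{y_Q}{|D_Q|},\qquad x_Q:=|D_Q|,\qquad m:=\sum_{Q\in\II}x_Q.$$
Then $\Phi(x)$ is the number of typical copies. By \eqref{D} and the claim, the coefficients of $\Phi$ are $O(1)$, each $x_Q$ is $O(K)$, and $m\leq n+O(K)$.

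Let $\Gamma$ be the graph on $\II$ in which two pieces are adjacent if they are in the same group, or if a member of the group of one clashes with a member of the group of the other. Groups have bounded size, so by the claim $\Gamma$ has an orientation with out-degree $O(1)$. Thus $\sum_{QQ'\in E(\Gamma)}x_Qx_{Q'}\in O(Km)$. By Lemma~\ref{Shift}, there is a non-negative vector $y$ with sum $m$, whose support $\calS$ is stable in $\Gamma$, such that
$$C(H,G)\leq\Phi(y)+O(Kn^{k-1}).$$
It remains to prove that $\Phi(y)\leq\lambda(\sum_Qy_Q)^k$ for every non-negative $y$ with support $\calS$. By continuity and homogeneity, we may assume that $y_Q=t_Q|D_Q|$ with $t_Q\in\NN$ for each $Q\in\calS$.

\smallskip\noindent\textbf{Step 5: The template.}
Let $Z:=W_0\cup\bigcup_{Q\in\calS}A_Q$. Let $J$ be obtained from $G[Z]$ by gluing on $t_Q$ new copies of $J_Q$ along $R_Q$, for each $Q\in\calS$. Then $|V(J)\setminus Z|=\sum_Qy_Q$.

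We first show that $(J,Z)$ is a template. The pieces in $\calS$ lie in distinct groups, and no two pieces in the union of these groups clash. Consider the pieces $Q'\notin\calS$ in these groups. Since $D_{Q'}\subseteq A_{Q'}\cap B_{Q'}$, the sets $D_{Q'}$ are pairwise disjoint and disjoint from $Z$. So $G$ has a subgraph that consists of $G[Z]$ together with, for each $Q\in\calS$, $T$ graphs equivalent to $J_Q$ glued along $R_Q$. This subgraph is in $\GG$. Applying Lemma~\ref{Pump} to each $Q\in\calS$ in turn shows that $J\wedge_tZ\in\GG$ for all $t$.

Now let $H'$ be a copy counted by $a_\sigma$, where $\sigma\subseteq\calS$. Then
$$V(H')\subseteq W_0\cup\bigcup_{Q\in\sigma}A_Q\subseteq Z.$$
For $Q\in\sigma$, the generator in $Q$ is not in $X$, so it is not in $R_Q$. Let $F_Q$ be the vertex set of its component in $H'-R_Q$. Then $F_Q\subseteq B_Q$. Since $B_Q$ avoids $W_0$ and $A_{Q'}$ for all other $Q'\in\sigma$, we have $F_Q\subseteq D_Q$. Thus $F_Q$ and all its neighbours in $H'$ lie in $D_Q\cup R_Q\subseteq A_Q$, which avoids $F_{Q'}\subseteq B_{Q'}$. So the $k$ sets $F_Q$ are pairwise disjoint, with no edge of $H'$ between them.

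Moving each $F_Q$ into one of the $t_Q$ new copies of $J_Q$ therefore gives a copy of $H$ in $J$ with exactly $k$ components outside $Z$. The natural map $J\to G$ recovers $H'$, so all the copies obtained in this way are distinct. Hence
$$\Phi(y)=\sum_{\sigma\subseteq\calS}a_\sigma\prod_{Q\in\sigma}t_Q\leq C^*(J,Z)\leq\lambda\Big(\sum_Qy_Q\Big)^k.\qedhere$$
\end{proof}

\begin{thm}\label{General}
Let $\GG$ be a monotone class of finite index that excludes a minor and has $O(n^{1-\beta})$ separators. Then for every fixed graph $H$, we have $0<\lambda<\infty$ and
$$C(H,\GG,n)=\lambda n^k+O(n^{k-\beta/(1+\beta)}).$$
In particular, one can always take the error to be $O(n^{k-1/3})$.
\end{thm}

\begin{proof}
The upper bound follows from Lemmas~\ref{Split} and~\ref{Main}. The limit $c$ in Theorem~\ref{Separators} is at least $\lambda$ by Lemma~\ref{Easy}, which gives the lower bound. Every class that excludes a minor has $O(n^{1/2})$ separators, by the theorem of Alon, Seymour and Thomas~\cite{AST}.
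\end{proof}

Degenerate graphs need not have small separators, but they are much easier to turn into templates. The first part of the next proof is the standard method of counting copies by their sources.

\begin{proof}[Proof of Theorem~\ref{Degenerate}]
Let $G\in\DD_d$ have $N$ vertices. Order them so that each has at most $d$ earlier neighbours, and direct each edge to its earlier end. A \emph{source} of a copy $H'$ is a vertex with no incoming edge in $H'$. The sources are pairwise non-adjacent in $H'$ and have degree at most $d$ in $H'$, so there are at most $\alpha_d(H)$ of them. Every vertex of $H'$ is reachable from a source by fewer than $h$ arcs. So each set is the set of sources of $O(1)$ copies, and $C(H,G)\in O(N^{\alpha_d(H)})$. On the other hand, $H\wedge_tR\in\DD_d$ whenever $V(H)\setminus R$ is a stable set of vertices of degree at most $d$. By Lemma~\ref{Easy}, $k=\alpha_d(H)$ and $0<\lambda<\infty$. If $M$ copies have exactly $k$ sources, then $C(H,G)=M+O(N^{k-1})$.

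A \emph{clone} of $v$ is a new vertex adjacent to the out-neighbours of $v$. Adding clones preserves $d$-degeneracy, and replacing the sources of a copy by clones gives another copy. Let $J$ be $G$ together with one clone of each vertex. Then $(J,V(G))$ is a template, so $M\leq\lambda N^k$. Hence $C(H,\DD_d,N)\leq\lambda N^k+O(N^{k-1})$.

For the lower bound, let $n$ be large, let $m:=\lfloor\sqrt n\rfloor$, and let $G$ be extremal with $N\geq n$ vertices. Choose a random $m$-subset $U$ of $V(G)$. Keep only the $O(m)$ vertices reachable from $U$ by at most $h$ arcs. Add $t$ clones of each vertex of $U$, with $t$ maximal subject to having at most $n$ vertices, and pad with isolated vertices. Then $tm\geq n-O(\sqrt n)$. Each copy with $k$ sources, all in $U$, yields $t^k$ copies. Taking expectations,
$$C(H,\DD_d,n)\geq\frac{M}{N^k}\,(m-k)^k\big(n/m-O(1)\big)^k.$$
Let $N\to\infty$. By Lemma~\ref{Easy}, $\liminf M/N^k\geq\lambda$, and the result follows.
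\end{proof}

\section{Minor-Closed Classes}\label{Minor}

\begin{proof}[Proof of Theorem~\ref{MinorClosed}]
By the Graph Minor Theorem~\cite{RS}, $\GG$ is defined by finitely many excluded minors. So it is definable in monadic second-order logic, and has finite index. Apply Theorem~\ref{General} with $\beta=\frac12$. If $\GG$ has bounded treewidth, then it has $O(1)$ separators, and we take $\beta=1$.
\end{proof}

Thus the error is $O(n^{k-1/3})$ for graphs embeddable in a fixed surface, for $K_t$-minor-free and $K_{s,t}$-minor-free graphs, and for linkless and knotless graphs. It is $O(n^{k-1/2})$ for outerplanar graphs, and for graphs of treewidth or pathwidth at most a given bound.

One might hope for the error $O(n^{k-1})$, which holds for edges \cite{KN} and for paths of odd order in planar graphs \cite{LW1}. This is false even when $H$ is a forest. Write $2F$ for the disjoint union of two copies of $F$.

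\begin{prop}\label{Stars}
For the minor-closed class $\GG$ of star forests,
$$C(2K_2,\GG,n)=\tfrac12n^2-\Theta(n^{3/2}).$$
\end{prop}

\begin{proof}
A star forest with components of orders $n_1,n_2,\dots$ has at most
$$\frac12\sum_i(n_i-1)(n-n_i)=\frac n2\sum_in_i\Big(1-\frac1{n_i}\Big)\Big(1-\frac{n_i}n\Big)\leq\frac{n^2}2\big(1-n^{-1/2}\big)$$
copies of $2K_2$. Taking about $\sqrt n$ stars of nearly equal order gives $\frac12n^2-O(n^{3/2})$ copies.
\end{proof}

\section{Beyond Minor-Closed Classes}\label{Beyond}

\subsection{Forbidden Subgraphs, Crossings and Map Graphs}

The planar graphs with no subgraph in a given finite family form a monotone class definable in monadic second-order logic. So by Theorem~\ref{General}, each of the generalised planar Tur\'an numbers of Gy\H{o}ri et al.~\cite{GPSTZ} is either bounded or equal to $\lambda n^k+O(n^{k-1/3})$.

Fix a surface. The graphs that can be drawn in it with a given bound on the number of crossings per edge form a hereditary class with $O(n^{1/2})$ separators \cite{DEW}. So do its map graphs with a given bound on the number of nations at a point \cite{DEW}. Huynh and Wood found the exponent for forests in these classes. By Theorem~\ref{Separators}, a leading constant exists for every $H$.

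\subsection{Tightness of the Error Terms}

First we show that the error in Theorem~\ref{Degenerate} cannot be improved.

\begin{prop}
Let $F$ be $K_4$ with one edge subdivided once. Then
$$C(2F,\DD_2,n)=\tfrac12n^2-\Theta(n^{3/2}).$$
\end{prop}

\begin{proof}
Let $F$ have edges $va,vb,ax,ay,bx,by,xy$. Order and direct $G\in\DD_2$ as in the proof of Theorem~\ref{Degenerate}. The last vertex of a copy of $F$ must be $v$, and its out-neighbours are $a$ and $b$. The last of the other four vertices is $a$ or $b$, say $a$, and its out-neighbours are $x$ and $y$. So each vertex of $G$ is last in at most one copy. Moreover, $a$ is last in no copy. Otherwise the adjacent vertices $x$ and $y$ would have two adjacent common neighbours, giving a $K_4$.

Thus, if $G$ has $n-s\geq1$ copies of $F$, then the $s$ vertices that are last in no copy meet every copy. So the copies fall into $s$ classes, each consisting of pairwise intersecting copies. The number of disjoint pairs is at most $\frac12(n-s)^2(1-\frac1s)\leq\frac12n^2(1-n^{-1/2})$.

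For the lower bound, take about $\sqrt n$ disjoint copies of $F\wedge_t(V(F)\setminus\{v\})$, with values of $t$ as equal as possible.
\end{proof}

Next we show that the exponent $\frac13$ in Theorem~\ref{General} cannot be improved.

\begin{prop}\label{Third}
There is a monotone class $\GG$ of $K_6$-minor-free graphs, definable in monadic second-order logic, such that
$$C(2K_3,\GG,n)=2n^2-\Theta(n^{5/3}).$$
\end{prop}

\begin{proof}
Let $\mathcal L$ be the class of planar graphs whose edges can be partitioned into two spanning linear forests, so that a path of the first and a path of the second never share two vertices. Square grids are in $\mathcal L$, and graphs in $\mathcal L$ are triangle-free. If an $m$-vertex graph in $\mathcal L$ has forests with $a$ and $b$ components, then $ab\geq m$. So it has $2m-a-b\leq2m-2\sqrt m$ edges.

Let $\GG$ consist of the graphs that can be put in $\mathcal L$ by deleting at most one vertex from each component. This class is monotone, $K_6$-minor-free, and definable in monadic second-order logic. In a component with $n_i$ vertices, all triangles contain the deleted vertex. So they pairwise intersect, and there are at most $2(n_i-1)-2\sqrt{n_i-1}\leq2n_i-2\sqrt{n_i}$ of them. Since $\max\{n_i^{-1/2},n_i/n\}\geq n^{-1/3}$, the number of copies of $2K_3$ is at most
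$$2n\sum_in_i\big(1-n_i^{-1/2}\big)\Big(1-\frac{n_i}n\Big)\leq2n^2\big(1-n^{-1/3}\big).$$
For the lower bound, let $q:=\lfloor n^{1/3}\rfloor$. Take $\lfloor n/(q^2+1)\rfloor$ disjoint copies of the $q\times q$ grid plus a dominant vertex, and pad with isolated vertices.
\end{proof}

\subsection{Topological Minors}

Finally, we show that `minor-closed' cannot be replaced by `closed under topological minors' in Theorem~\ref{MinorClosed}. The class below is hereditary and has bounded expansion, so Liu's theorem applies to it.

\begin{prop}\label{NoLimit}
There is a class $\GG$ with maximum degree $10$, closed under topological minors, such that $C(K_6,\GG,n)\in\Theta(n)$ and
$$\liminf_{n\to\infty}\frac{C(K_6,\GG,n)}n\leq\frac15<\frac29\leq\limsup_{n\to\infty}\frac{C(K_6,\GG,n)}n.$$
\end{prop}

\begin{proof}
For a cubic graph $B$, define a graph $G(B)$ as the union of $6$-cliques $V_x$ for $x\in V(B)$. Here $V_x$ consists of the three edges of $B$ at $x$ and three \emph{private} vertices that are in no other clique. Then $G(B)$ has $\frac92|V(B)|$ vertices and maximum degree $10$. Choose cubic graphs $B_1,B_2,\dots$ such that the girth of $B_{i+1}$ exceeds $n_i:=|V(G(B_i))|$. Let $\GG$ be the class of all topological minors of the graphs $G(B_i)$. It has bounded degree and contains $t$ disjoint copies of $K_6$ for every $t$, so $C(K_6,\GG,n)\in\Theta(n)$. Also, $C(K_6,\GG,n_i)\geq\frac29n_i$.

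Suppose that vertices $u,v$ of $G(B)$ lie in no common $V_x$. If $u$ is an edge of $B$, then the four edges adjacent to it separate $u$ from $v$. If $u$ is private in $V_x$, then the three edges at $x$ do. But any two branch vertices of a subdivision of $K_6$ are joined by five internally disjoint paths, so they lie in a common $V_x$. A cubic graph has no six pairwise adjacent edges, so some branch vertex is private. Hence the six branch vertices form one of the sets $V_x$.

Now let $G\in\GG$ have $n=n_i+1$ vertices and $s\geq1$ copies of $K_6$. Then $G$ is a topological minor of $G(B_j)$ for some $j>i$, and its $n$ branch vertices contain $s$ distinct sets $V_x$. Counting private vertices gives $s\leq n/3$, which is less than the girth of $B_j$. So the corresponding vertices $x$ induce a forest in $B_j$, and $n\geq6s-(s-1)$. Thus $s\leq n/5$.
\end{proof}

\section{Open Problems}

Three questions remain.

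First, is the exponent $\frac13$ in Theorem~\ref{MinorClosed} best possible? The class in Proposition~\ref{Third} is not minor-closed, so for minor-closed classes we know only that the best exponent lies between $\frac13$ and $\frac12$. Moreover, in all our examples the count falls below $\lambda n^k$. Does $C(H,\GG,n)\leq\lambda n^k+O(n^{k-1})$ hold for every proper minor-closed class, as it does for $\DD_d$?

Second, what kind of number is $\lambda$? For minor-closed classes it is rational when $H=K_2$ \cite{KN}. Is it always algebraic?

Third, the class in Proposition~\ref{NoLimit} is built from an infinite sequence of graphs with rapidly growing orders. Does a leading constant exist for every class defined by finitely many excluded topological minors?

\end{document}
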